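\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\hC}{\mathsf C}
\newcommand{\hS}{\mathsf S}
\newcommand{\jy}{\langle y\rangle}
\newcommand{\jl}{\langle l\rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\tin}{\theta_{\rm in}}

\begin{document}
\title[Two-dimensional stability of blow-up for IPM]{Stability of self-similar blow-up for the incompressible porous medium equations under two-dimensional perturbations}
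\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Castro, C\'ordoba, Gancedo and Orive found an explicit blow-up solution of the incompressible porous medium equations (IPM) in a strip. Collot, Prange and Tan proved that it is stable among densities that are linear in the vertical variable, a class in which the dynamics is one-dimensional. We prove that it is stable for the full two-dimensional equations, under small localized perturbations with the same two reflection symmetries. The same holds for a class of large one-dimensional data, all of which blow up with the same self-similar profile. The main step is exponential decay for the two-dimensional linearized flow, which we derive from an explicit monotonicity formula and a positive commutator.
\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Infinite energy solutions of (IPM)}
We study the system
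\begin{equation}\label{IPM}
\partial_\tau\rho+u\cdot\nabla\rho=0,\qquad \operatorname{div}u=0,\qquad u+\nabla p=(0,\rho)
\end{equation}
for $(x,y)\in\T\times\R$, where $\T=\R/2\pi\mathbb Z$. Our densities are even in $x$, so they also solve \eqref{IPM} in $[-\pi,\pi]\times\R$ with impermeable walls.

Castro, C\'ordoba, Gancedo and Orive \cite{CCGO} introduced the solutions
\begin{equation}\label{ansatz}
\bar\rho=-y\,\big(b(\tau,x)+g(\tau)\big),\qquad \bar u=\Big(\int_{-\pi}^xb,\ -yb\Big),
\end{equation}
in which $b$ has zero mean and
\begin{equation}\label{eqb}
\partial_\tau b+\Big(\int_{-\pi}^xb\Big)\partial_xb=b^2+gb-g',\qquad g'=\frac1\pi\int_\T b^2,\qquad g(0)=0 .
\end{equation}
They found the blow-up solutions $b=B\cos x/\cos(B\tau)$. Collot, Prange and Tan \cite[Theorem 1.1]{CPT} showed that if $b(0)$ is close in $C^3$ to $B\cos x$ with $B>0$, then $b$ blows up at some time $\tau^*$ and
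\[
b=\frac{\cos x}{\tau^*-\tau}+O_{C^1}\big((\tau^*-\tau)^{-3/4}\big).
\]
All the perturbed solutions in that theorem have the form \eqref{ansatz}. Two-dimensional models are named in \cite{CPT} as a later goal. Our purpose is to show that the singularity survives when the ansatz \eqref{ansatz} is broken.

\subsection{Connection with earlier works}
A change of time found in \cite{CPT} turns \eqref{eqb} into the Proudman--Johnson equation. That equation can be integrated along characteristics, see Childress--Ierley--Spiegel--Young \cite{CISY} and Sarria--Saxton \cite{SS}. The latter paper also obtains convergence along characteristics for large data with a nondegenerate maximum. These methods give no information outside the class \eqref{ansatz}.

For finite energy solutions of \eqref{IPM}, blow-up with a smooth source was obtained by C\'ordoba--Mart\'inez-Zoroa \cite{CMZ}, see also \cite{ABC}. Blow-up without a source is the subject of the recent preprints of Zheng \cite{Z} and Dai \cite{Da}. These works build particular data out of infinitely many layers, and their theorems make no claim of stability. Dembski \cite{De} obtained blow-up from Lipschitz data in a wedge, using the finite codimension stability of a one-dimensional profile.

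\subsection{Stable self-similar blow-up in two dimensions}
Let $\mathscr S$ be the space of real Schwartz functions on $\T\times\R$ that are even in $x$ and odd in $y$. We consider profiles $b_0\in C^\infty(\T)$ that are even, have zero mean, and satisfy
\begin{equation}\label{hyp}
b_0'<0\ \text{ on }(0,\pi),\qquad b_0''(0)<0<b_0''(\pi).
\end{equation}

\begin{thm}\label{main}
There is a universal constant $\kappa>0$ such that the following holds for every such $b_0$. The solution $(\bar\rho,\bar u)$ of the form \eqref{ansatz} with $b(0)=b_0$ blows up at a finite time $\tau^*$. There are $n\in\mathbb N$ and $\delta_0,C>0$, depending on $b_0$, such that if
\[
\rho(0)=-y\,b_0(x)+\tin(x,y),\qquad \tin\in\mathscr S,\qquad \delta:=\|\jy^n\tin\|_{H^{n+1}}\le\delta_0,
\]
then \eqref{IPM} has a unique solution with $\rho-\bar\rho\in C^\infty([0,\tau^*);\mathscr S)$ and $u-\bar u$ decaying at infinity. It satisfies
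\begin{align}
\|\rho-\bar\rho\|_{L^\infty}+\|u-\bar u\|_{L^\infty}+\|\nabla(u_1-\bar u_1)\|_{L^\infty}&\le C\delta\,(\tau^*-\tau)^{-1+\kappa},\label{m1}\\
\|\nabla(\rho-\bar\rho)\|_{L^\infty}+\|\nabla(u-\bar u)\|_{L^\infty}&\le C\delta\,(\tau^*-\tau)^{-1}.\label{m2}
\end{align}
This solution blows up at time $\tau^*$, and uniformly on $\T\times\R$,
\begin{equation}\label{m3}
\partial_xu_1(\tau,x,y)=\frac{\cos x}{\tau^*-\tau}+O\big((\tau^*-\tau)^{-1+\kappa}\big).
\end{equation}
\end{thm}

\begin{rmk}\ \\
\emph{- Comparison with \cite{CPT}.} In the class \eqref{ansatz} one has $\partial_xu_1=b$, so \eqref{m3} is the two-dimensional form of the conclusion of \cite{CPT}. Condition \eqref{hyp} holds whenever $\|b_0''+B\cos\|_{L^\infty}<2B/\pi$. One may therefore perturb the explicit solution in both ways at once, and the one-dimensional perturbation need not be small. For $\tin=0$, Lemma \ref{back} shows that the remainder in \eqref{m3} is bounded in $C^1$.

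\smallskip\noindent
\emph{- What is not proved.} We need the two symmetries and many derivatives. In particular we do not recover the non-even or merely $C^3$ one-dimensional data of \cite{CPT}. We do not determine the best $\kappa$.
\end{rmk}

\subsection{Linear stability of the self-similar profile}
Throughout, we write
\begin{gather*}
c=\cos x,\quad s=\sin x,\quad \hC=\cos\tfrac x2,\quad \hS=\sin\tfrac x2,\quad \Lambda=y\partial_y,\quad G=\partial_x\Delta^{-1},\quad \Pi=1-\partial_xG,\\
A=s\partial_x-c\Lambda,\qquad N=(1+c)\partial_x+s\Lambda .
\end{gather*}
In self-similar variables the limiting density is $-y(1+c)$, and the linearized operator is
\begin{equation}\label{L}
\cL=-A-1+NG=\Lambda T+R,\qquad T=c+sG,\qquad R=-s\partial_x+c-(1+c)\Pi .
\end{equation}
Its flow preserves $\mathscr S$, see Proposition \ref{lwp}. Set
\[
\|\theta\|_Y=\big\|\jy^{7/8}\big(\theta,\Lambda\theta,(1+c)\partial_x\theta\big)\big\|_{L^2}.
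\]

\begin{thm}\label{lin}
There is $\kappa_0\in(0,\frac1{16}]$ such that $\|e^{t\cL}\theta\|_{L^2}\lesssim e^{-\kappa_0t}\|\theta\|_Y$ for all $\theta\in\mathscr S$ and $t\ge0$.
\end{thm}

\begin{rmk}
Evenness in $x$ cannot be dropped here. Integration in time of the decay estimate gives $\|\theta\|_{L^2}\lesssim\|\cL\theta\|_Y$. But for $\theta=s\,\phi(y/M)$ one finds $\cL\theta=-N\big(c\,\partial_y^2(1-\partial_y^2)^{-1}\phi(y/M)\big)$, so that $\|\cL\theta\|_Y\lesssim M^{-9/8}\|\theta\|_{L^2}$ as $M\to\infty$.
\end{rmk}

\subsection{Organization of the article and sketch of proof}
The gradient of $\bar\rho$ is unbounded. As a result the nonlocal term $s\Lambda G$ in $\cL$ is of principal order, and the energies have to make $T$ exactly symmetric.

Section \ref{S2} describes the solutions \eqref{ansatz} by the Lagrangian method of \cite{CISY,SS}. In Section \ref{S3} we find an energy for which $T$ is self-adjoint. We split it into a part that moves to high vertical frequencies and a part that moves to low ones. Weighting the two parts differently gives a monotone quantity. In Section \ref{S4} we conjugate by a small power of $1+T$, which turns monotonicity into exponential decay and proves Theorem \ref{lin}.

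Section \ref{S5} shows that conormal derivatives grow at an exponential rate independent of their order. In Section \ref{S6} we interpolate between growth and decay, and prove Theorem \ref{main}. We only show that the gradient of the perturbation $\theta$ stays bounded. This is possible because the critical quadratic term is the product $\theta_x\theta_y$, whose factors concentrate on different lines.

Some ideas come from elsewhere. The symmetry of $T$ is close in spirit to Gill's stability proof for vertical Darcy flows \cite{Gi}. An energy that is diagonal in Fourier modes was used for the De Gregorio equation in \cite{JSS}. Section \ref{S4} is a positive commutator argument in the sense of Mourre \cite{Mo}. For conormal energy estimates in fluids see, for instance, \cite{MR}.

\section{One-dimensional solutions and self-similar variables}\label{S2}

By \eqref{hyp} we can write $b_0=\lambda_0+\lambda_1\cos\zeta$, where $\lambda_1>|\lambda_0|$ and $\zeta$ is a smooth, odd, increasing diffeomorphism of $\T$. Let $w=(\zeta^{-1})'$, and let $\Phi_t(\xi)=2\arctan(e^t\tan\frac\xi2)$ be the flow of $\sin\xi\,\partial_\xi$. Let $\bar w(t)$ be the mean of $w\circ\Phi_{-t}$, and define $\xi=\xi(t,x)$ by
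\[
x=\frac1{\bar w(t)}\int_0^\xi w\circ\Phi_{-t}.
\]
With $\ell=\lambda_1\cosh t+\lambda_0\sinh t$, set
\[
\lambda=\frac\ell{\bar w},\qquad \tau=\int_0^t\frac{dt'}{\lambda},\qquad a=\cos\xi-\frac{\dot{\bar w}}{\bar w},\qquad U=\int_0^xa,\qquad \varrho=\cos\xi+\frac{\dot\ell}\ell .
\]
Let $d=e^{-t}+|\hC|$. We denote by $\mathcal O$ the class of functions of $(t,x)$ such that $|\partial_t^i\partial_x^jf|\lesssim e^{-t}d^{-j}$ for all $i,j$.

\begin{lem}\label{back}
The solution \eqref{ansatz} with datum $b_0$ is $\bar\rho=-\lambda y\varrho$, $\bar u=\lambda(U,-ya)$. Moreover $\xi_x\asymp1$, $\varrho(t,\pi)=O(e^{-2t})$, and
\[
\xi-x,\quad a-c,\quad a_x+s,\quad U/s-1,\quad \varrho-1-c,\quad \dot\lambda/\lambda-1\quad\text{belong to }\mathcal O .
\]
In particular $\tau\to\tau^*<\infty$ as $t\to\infty$, $\tau^*-\tau\asymp e^{-t}$, and $(\tau^*-\tau)\lambda=1+O(e^{-t})$.
\end{lem}

\begin{proof}
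Consider the motion $x_0\mapsto x$ defined by $\xi(t,x)=\Phi_t(\zeta(x_0))$. Its Jacobian is
\[
J=\Phi_t'(\zeta)/\bar w=(\cosh t+\sinh t\cos\xi)/\bar w,
\]
and $\partial_t\log J=a$ at fixed $x_0$. Hence the area preserving map $(x_0,y_0)\mapsto(x,y_0/J)$ has velocity $(U,-ya)$ in the time $t$. Since $\Phi_t'(\zeta)\cos\zeta=\sinh t+\cosh t\cos\xi$, it carries the density $-y_0b_0(x_0)$ to $-yJb_0(x_0)=-\lambda y\varrho$. Darcy's law holds because $\bar\rho-\bar u_2$ does not depend on $x$, while $\bar u_1$ is an odd function of $x$ alone.

On $[-\pi,\pi]$ the formula $\Phi_{-t}'=e^{-t}/(\hC^2+e^{-2t}\hS^2)$ gives $|\partial_t^i\partial^j\Phi_{-t}|\lesssim e^{-t}d^{-1-j}$. As $w$ is even,
\[
|\partial_t^i\partial^j(w\circ\Phi_{-t}-w(0))|\lesssim e^{-2t}d^{-2-j}.
\]
Integrating, we find that $\bar w-w(0)\in\mathcal O$, and that $x-\xi\in\mathcal O$ as a function of $(t,\xi)$. The map $\xi\mapsto x$ is uniformly bi-Lipschitz and fixes $\pm\pi$, so its inverse obeys the same bounds. The other claims follow from the chain rule, from $|\sin\xi|\lesssim d$, and from the vanishing of $U-s$ at $0$ and $\pi$.
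\end{proof}

Write $\rho=\bar\rho+\lambda\theta$ and $u=\bar u+\lambda v$. Darcy's law gives $v=(-\psi_y,\psi_x)$ with $\psi=G\theta$. With $V=v\cdot\nabla$, equation \eqref{IPM} becomes
\begin{equation}\label{eq}
\partial_t\theta+V\theta=\cL_t\theta,\qquad \cL_t=\Lambda T_a-U\partial_x-\dot\lambda/\lambda+\varrho\,\partial_xG,\qquad T_a=a-a_xG .
\end{equation}
The difference
\begin{equation}\label{diff}
\cL_t-\cL=(a-c)\Lambda-(U/s-1)s\partial_x-(a_x+s)\Lambda G+(\varrho-1-c)\partial_xG+1-\dot\lambda/\lambda
\end{equation}
has coefficients in $\mathcal O$.

\section{Energy identities and a monotonicity formula}\label{S3}

In this section and the next we take the sine transform in $y$, with frequency $l>0$. We put $z=l^2$ and $\gamma=1/(1+z)$. Then $\Delta=\partial_x^2-z$, $\Pi=z(-\Delta)^{-1}$ and $\Lambda=-\partial_l\,l$. We write $(f,g)=\frac2\pi\int_0^\pi fg\,dx$ and $|f|^2=(f,f)$. The function $\theta$ is always even in $x$.

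\subsection{Half-angle variables}
Let $X=\frac12(1+T)$ and $H=-\Delta-\frac14$. With $\psi=G\theta$, define
\begin{gather*}
g=-\Delta\theta-\psi_x,\qquad \mu=\hC\theta+\hS\psi,\qquad \nu=\hS\theta-\hC\psi,\\
F=X\theta=\hC\mu,\quad f=(1-X)\theta=\hS\nu,\quad P=GF,\quad Q=Gf,\quad \eta=\hS\mu-P=\hC\nu+Q .
\end{gather*}
For arbitrary $\mu,\nu$ one has
\begin{equation}\label{leib}
-\Delta(\hS\mu)=\hS H\mu-(\hC\mu)_x,\qquad -\Delta(\hC\nu)=\hC H\nu+(\hS\nu)_x .
\end{equation}
Using $\Delta\psi=\theta_x$, we check directly that
\begin{equation}\label{alg}
H\mu=\hC g,\quad H\nu=\hS g,\quad -\Delta\eta=\hS\hC g,\quad X(1-X)\theta=\hS\hC\eta,\quad R\theta=-\hS\nu-2\hC\nu_x .
\end{equation}
Our basic energy is $E(\theta)=(g,\theta)$. If $\theta=\sum_{k\ge0}\theta_k\cos kx$ and $r_k=k^2+z$, then
\[
E(\theta)=2z\theta_0^2+\sum_{k\ge1}\Big(r_k-\frac{k^2}{r_k}\Big)\theta_k^2 .
\]
For fixed $l$ this is equivalent to the square of the $H^1$ norm. We denote the scalar product by $E(\cdot,\cdot)$ and the norm by $\|\cdot\|$. By \eqref{alg}, $X$ is self-adjoint for $E$, and
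\[
e_+:=E(X\theta,\theta)=(H\mu,\mu),\qquad e_-:=E-e_+=(H\nu,\nu),\qquad e_0:=E(F,f)=(-\Delta\eta,\eta).
\]
Thus $0\le X\le1$, $e_+=E(F)+e_0$ and $e_-\ge e_0$.

Expand $\mu=\sum_{j\ge0}\mu_j\cos(j+\frac12)x$ and $\nu=\sum_{j\ge0}(-1)^j\nu_j\sin(j+\frac12)x$. Expand $F,f$ in cosines and $P,Q,\eta$ in sines. With $q_j=j(j+1)+z$ we have $e_+=\sum q_j\mu_j^2$, $e_-=\sum q_j\nu_j^2$ and $e_0=\sum r_k\eta_k^2$. For $k\ge1$,
\begin{gather}
2r_k\eta_k=q_{k-1}\mu_{k-1}-q_k\mu_k=(-1)^k(q_k\nu_k-q_{k-1}\nu_{k-1}),\label{rec}\\
2f_k=(-1)^k(\nu_{k-1}+\nu_k),\qquad P_k=\frac k{r_k}F_k,\qquad Q_k=\frac k{r_k}f_k.\notag
\end{gather}
Furthermore,
\begin{equation}\label{low}
2F_0=\mu_0=\eta_1+(2+z)P_1,\quad 2f_0=\nu_0=\eta_1-(2+z)Q_1,\quad \theta(0)=\sum\mu_j,\quad \theta(\pi)=\sum\nu_j .
\end{equation}
Conversely, by \eqref{leib}, any pair $(\mu,\nu)$ with finite $e_\pm$ that obeys the second equality in \eqref{rec} comes from $\theta=\hC\mu+\hS\nu$. In particular $\ker X$ is spanned by $\mu=0$, $\nu_j=1/q_j$. Its orthogonal complement is
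\[
\mathcal H=\{\theta\in H^1:\theta(\pi)=0\}.
\]
The flow of $\cL$ preserves this condition, because $(\cL\theta)(\pi)=-(\Lambda+1)\theta(\pi)$.

\begin{lem}\label{ids}
We have $[\cL,X]=2X(1-X)+\cK$, where
\begin{equation}\label{K}
\cK\theta=2\hC^2\Pi f+s\,\Pi(GT\theta-\hC\nu).
\end{equation}
Smooth solutions of $\partial_t\theta=\cL\theta$ satisfy
\begin{align}
\partial_tE+\partial_l\big(l(e_+-e_-)\big)&=4z\big(|\psi|^2-|\nu|^2\big),\label{id1}\\
\partial_te_-+\partial_l\big(l(2e_0-e_-)\big)&=2e_0+4z\big((P,\eta)-|f|^2\big).\label{id2}
\end{align}
\end{lem}

\begin{proof}
We have $[\Lambda,T]=2s\Pi G$ and $RT-cR=(1+c)\Pi(1-T)$. Therefore
\[
[\cL,T]\theta=2s\Pi GT\theta+4\hC^2\Pi f-sGR\theta .
\]
By \eqref{alg}, $(R\theta)_x=2\hC(H-z)\nu$, so that $GR\theta=-2\eta+2\Pi(\hC\nu)$. This gives \eqref{K}.

The equation can be written $\partial_t\theta+l\partial_l(\hC\mu-\hS\nu)+\hC(2\nu_x+\mu)=0$. Pairing with $g$ yields
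\[
\tfrac12\partial_tE+\tfrac12l\partial_l(e_+-e_-)-z(|\mu|^2-|\nu|^2)+e_++2(\nu_x,H\mu)=0 .
\]
Here
\[
2(\nu_x,H\mu)=(g,\hC\nu_x-\hS\mu_x)=(g,\Pi\theta-\tfrac12\theta)=z(|\theta|^2-|\psi|^2)-\tfrac12E .
\]
Since $|\mu|^2+|\nu|^2=|\theta|^2+|\psi|^2$, we obtain \eqref{id1}.

Now polarize \eqref{id1} and apply it to $\theta$ and $f$, noting that $(\partial_t-\cL)f=[\cL,X]\theta$. The left side of \eqref{id2} is then equal to
\[
4z\big((P+\eta,Q)-|f|^2\big)+2e_0+(g,\cK\theta).
\]
We have $GT\theta-\hC\nu=P-\eta$, $(-\Delta)^{-1}(\hC^2g)=F+G(P+\eta)$ and $(F,f)=(P+\eta,\eta-Q)$. As $G$ is antisymmetric,
\[
(g,\cK\theta)=2z(P+\eta,\eta-2Q)+2z(\eta,P-\eta),
\]
and \eqref{id2} follows.
\end{proof}

\subsection{The monotonicity formula}
Define
\[
\beta=z\gamma^2\min\big(1,\tfrac1{100}+100z\big)\le\tfrac14,\qquad h_-=\int_0^l\beta\,l^{-11/4}\,dl,\qquad h_+=h_-+l^{-7/4}.
\]
Then $h_-\asymp\min(l,1)^{1/4}$ and $h_+\asymp\min(l,1)^{-7/4}$. Let $\|\theta\|_h^2=h_+e_++h_-e_-$, with scalar product $\langle\cdot,\cdot\rangle_h$. Put
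\[
m=l^{7/4}h_-,\qquad h=1+m,\qquad \alpha=\tfrac74-\beta,\qquad \Sigma=\beta e_-+(\tfrac14-\beta)e_0 .
\]
We combine \eqref{id1} and \eqref{id2}, using $\psi=P+Q$ and $|\nu|^2=|f|^2+|\eta-Q|^2$. If $\partial_t\theta=\cL\theta+\Gamma$, we get
\begin{equation}\label{mono}
\partial_t\|\theta\|_h^2+\partial_l\big(l\langle T\theta,\theta\rangle_h\big)=-\cD(\theta)+2\langle\Gamma,\theta\rangle_h,
\end{equation}
where
\begin{equation}\label{D}
l^{7/4}\cD=\alpha E(F)+\Sigma+4z\Big\{h\big[|\eta|^2-|P|^2-2(Q,P+\eta)\big]+(P,\eta)+m|f|^2\Big\}.
\end{equation}

\begin{prop}\label{coer}
Let $\theta\in\mathcal H$. For every $L$ there is $c_L>0$ such that $\cD(\theta)\ge c_L\|\theta\|_h^2$ for $0<l\le L$. For $l\ge1$ we also have $z|\nu|^2\lesssim\cD(\theta)+\|\theta\|^2/z$.
\end{prop}

\begin{proof}
\textbf{Step 1}. \emph{Bounds on the weights.} We claim that
\begin{equation}\label{mb}
0\le m\le\tfrac53z\quad\text{for all }z,\qquad m\ge0.44\,z\gamma\quad\text{for }z\ge\tfrac1{100}.
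\end{equation}
The function $\bar m=m/z$ is the bounded solution of $2z\bar m'+\frac14\bar m=\beta/z$. At $z=\frac1{100}$ this gives $0.44\gamma\le\frac49\gamma^2\le\bar m\le0.49$. Beyond that point the right side is $\gamma^2$, and $0.44\gamma$ is a subsolution.

On $[\frac1{100},\frac35]$ we have $\gamma^2\le1-z$. Comparison and the arithmetic-geometric mean inequality then give
\[
\bar m\le4-1.95z^{-1/8}-\tfrac49z\le4-9\,(1.95/8)^{8/9}(4/9)^{1/9}<\tfrac53 .
\]
For $z\ge\frac35$ the constant $\frac53$ is a supersolution.

\medskip\noindent
\textbf{Step 2}. \emph{Use of the condition $\theta(\pi)=0$.} By \eqref{low}, $2f_1=\sum_{j\ge2}\nu_j$. Also $\sum_{j\ge K}q_j^{-1}\le1/K$. The Cauchy--Schwarz inequality and \eqref{rec} give
\begin{equation}\label{cs}
e_-\ge8f_1^2+2r_1\eta_1^2,\qquad e_-\ge20\sum_{k\ge2}Q_k^2 .
\end{equation}
For the second bound we used $2k^2(k^2-1)Q_k^2\le q_{k-1}\nu_{k-1}^2+q_k\nu_k^2$ and $\frac1{24}+\frac1{144}<\frac1{20}$. We claim that
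\begin{equation}\label{Sig}
\Sigma\ge z(6Q_1^2+\varsigma\eta_1^2)+4z\sum_{k\ge2}(\varsigma'\eta_k^2+\varsigma''Q_k^2),\qquad \varsigma=\min\Big(6,\frac{1+z}{4z}\Big),
\end{equation}
where $(\varsigma',\varsigma'')=(0,\frac54\gamma^2)$ if $z\ge\frac1{100}$, and $(\varsigma',\varsigma'')=(0.06/z,120z)$ if $z<\frac1{100}$.

In the first case, apply the two bounds \eqref{cs} to $\frac34\beta e_-$ and $\frac14\beta e_-$ respectively.

In the second case, let $K=\lceil1/(25z)\rceil$ and $y_k=\sum_{\max(k,2)\le j<K}q_j^{-1}$. Then $y_1\le\frac12$ and $y_k\le(\frac1k-\frac1K)_+$, so $\sum r_ky_k^2\le(1+z)(K-1)/3$. Summing \eqref{rec} gives
\[
2f_1=y_1z\nu_0+2\sum_{k\ge1}(-1)^ky_kr_k\eta_k+\sum_{j\ge K}\nu_j .
\]
As $\frac14-\beta\ge0.24$ and $\beta\ge100z^2\gamma^2$, we deduce
\[
4f_1^2\le\Big(\frac{4(1+z)}{0.24\cdot75z}+\frac{z/4+25z}{100z^2\gamma^2}\Big)\Sigma\le\frac{\Sigma}{2z\gamma^2}.
\]
Thus $\frac34\Sigma\ge6zQ_1^2$. The remaining part $\frac14\Sigma\ge0.06e_0+25z^2\gamma^2e_-$ supplies the other terms of \eqref{Sig}.

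\medskip\noindent
\textbf{Step 3}. \emph{The modes $k\ge2$.} For these modes, $f_k^2\ge(4+2z)Q_k^2$, and the contribution to $E(F)$ is $(r_k^3/k^2-r_k)P_k^2\ge(12+7z+5z^2)P_k^2$. Since $\alpha\ge\frac32$, formulas \eqref{low}, \eqref{D} and \eqref{Sig} give
\[
l^{7/4}\cD\ge z\,\cB_1(P_1,\eta_1,Q_1)+4z\sum_{k\ge2}\cB_2(P_k,\eta_k,Q_k),
\]
with the following quadratic forms on $\R^3$:
\begin{align*}
\cB_1={}&\alpha\big[\tfrac12((2+z)P+\eta)^2+(2+z)(1+z)P^2\big]+6Q^2+\varsigma\eta^2+4P\eta\\
&+4h\big[\eta^2-P^2-2Q(P+\eta)\big]+m\big[2(\eta-(2+z)Q)^2+4(1+z)^2Q^2\big],\\
\cB_2={}&\big(\tfrac9{2z}+\tfrac{21}8+\tfrac{15}8z-h\big)P^2+P\eta+(h+\varsigma')\eta^2-2hQ(P+\eta)+\big(\varsigma''+(4+2z)m\big)Q^2 .
\end{align*}
We show that both are positive definite for every $m$ satisfying \eqref{mb}.

If $z<\frac1{100}$, then
\[
\cB_2\ge\tfrac9{2z}P^2+\tfrac{0.06}z\eta^2+120zQ^2-2hQ(P+\eta),
\]
which is positive definite because $h^2(\frac29+\frac{50}3)<18<120$.

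If $z\ge\frac1{100}$, we minimize in $\eta$ and get
\[
\cB_2\ge a'P^2-(1+2m)PQ+\big(\tfrac54\gamma^2+(3+2z)m-1\big)Q^2,\qquad a'=\tfrac9{2z}+\tfrac{11}8+\tfrac5{24}z .
\]
Since $h\le za'$, we have $(1+2m)^2/(4a')\le z/18+zm$. It remains to note that, by \eqref{mb},
\[
(1+z)^2\Big(\tfrac54\gamma^2+(3+z)m-1-\tfrac z{18}\Big)\ge0.25-0.74z+0.64z^2>0 .
\]

\medskip\noindent
\textbf{Step 4}. \emph{The modes $k=0,1$.} We have $\alpha\ge\frac74-z\gamma^2$. By convexity, $\gamma^2$ times the first bracket of $\cB_1$ is at most $\frac\gamma2(2P+\eta)^2+2P^2$. In the coefficient of $m$ we use $6z^2Q^2-4z\eta Q\ge-\frac23\eta^2$. This gives
\begin{align*}
\cB_1\ge{}&\big(3+\tfrac{27}4z+\tfrac{21}8z^2\big)P^2+\big(\tfrac{15}2+\tfrac74z\big)P\eta+\big(\tfrac{39}8+\varsigma\big)\eta^2+6Q^2-8Q(P+\eta)\\
&-\tfrac{z\gamma}2(2P+\eta)^2+m\big[-4P^2-8PQ+\tfrac{16}3\eta^2-16\eta Q+(12+16z)Q^2\big].
\end{align*}
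The right side is affine in $m$, so it suffices to treat $m=0$ and $m=\frac53z$.

For $m=0$, minimize in $Q$ and use $z\gamma\le\min(z,1)$. The result is at least
\[
\big(\tfrac13+\tfrac{19}4z+\tfrac{21}8z^2\big)P^2-2\big(\tfrac{13}{12}+\tfrac78z\big)|P\eta|+\big(\tfrac{41}{24}+\varsigma\big)\eta^2 .
\]
The determinant exceeds $\frac\varsigma3-0.61+6z$. This is positive, since $\varsigma\ge2$ for $z\le\frac18$.

For $m=\frac53z$, use $z\gamma\le z$ and $\varsigma\ge\frac94-4z$. The form is bounded below by the one with matrix, in the variables $(P,\eta,Q)$,
\[
M=\begin{pmatrix}
3-\frac{23}{12}z+\frac{21}8z^2&\frac{15}4-\frac z8&-4-\frac{20}3z\\[2pt]
\frac{15}4-\frac z8&7+4z&-4-\frac{40}3z\\[2pt]
-4-\frac{20}3z&-4-\frac{40}3z&6+20z+\frac{80}3z^2
\end{pmatrix}.
\]
The minors $d_{ij}=M_{33}M_{ij}-M_{i3}M_{j3}$ are
\begin{align*}
d_{11}&=2-\tfrac{29}6z+\tfrac{467}{36}z^2+\tfrac{25}{18}z^3+70z^4\ge2-5z+12z^2+70z^4>0,\\
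d_{22}&=26+\tfrac{172}3z+\tfrac{800}9z^2+\tfrac{320}3z^3\ge26+57z+88z^2,\\
d_{12}&=\tfrac{13}2-\tfrac{23}4z+\tfrac{155}{18}z^2-\tfrac{10}3z^3\in\big[-\tfrac{10}3z^3,\ \tfrac{13}2+9z^2\big].
\end{align*}
Therefore
\[
d_{11}d_{22}\ge52-16z+203z^2+1056z^4+6160z^6>43+117z^2+81z^4+12z^6\ge d_{12}^2,
\]
and $M$ is positive definite.

\medskip\noindent
\textbf{Step 5}. \emph{End of the proof.} The inequalities of Steps 3 and 4 are strict, uniformly for $0<z\le L^2$. They therefore survive if $\alpha E(F)+\Sigma$ is multiplied by a constant slightly smaller than $1$. Since $\Sigma\ge\max(\frac14e_0,\beta e_-)$, we get $l^{7/4}\cD\gtrsim_Le_++ze_-$. This is the first claim.

For large $l$, the number $m/2$ also satisfies \eqref{mb}, so \eqref{D} remains nonnegative when $m$ is halved. This means that $\cD\ge2h_-z(|\nu|^2-|\psi|^2)$. The second claim follows, because $4z|\psi|^2\le|\theta|^2\le\|\theta\|^2/z$.
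\end{proof}

\section{Weighted linear damping}\label{S4}

The constant $c_L$ is not uniform in $L$. We recover decay at high frequency from the term $2X(1-X)$ in $[\cL,X]$.

\subsection{Estimates on the commutator}

\begin{lem}\label{interp}
For $\theta\in\mathcal H$ we have $|\theta|^2\lesssim l^{-1}\sqrt{e_+E}$ if $l\ge1$, and $|\nu|^2+z|\theta|^2\lesssim\sqrt{e_+E}$ if $l\le1$.
\end{lem}

\begin{proof}
By \eqref{rec}, $\nu_j=z\nu_0/q_j+\tilde\nu_j$, where $\tilde\nu_0=0$ and $|\tilde\nu_j|\le\frac2j\sum_{i\le j}q_i^{1/2}|\mu_i|$. Hardy's inequality gives $\|\tilde\nu\|_{\ell^2}^2\lesssim e_+$. For an integer $K\ge\jl$, the condition $\sum\nu_j=0$ gives
\[
|z\nu_0|\sum_{j<K}q_j^{-1}\lesssim(Ke_+)^{1/2}+(e_-/K)^{1/2}.
\]
Moreover $(\sum q_j^{-2})^{1/2}\lesssim\jl^{-1/2}\sum_{j<K}q_j^{-1}$. Optimizing in $K$, we find $|\nu|^2\lesssim e_++\jl^{-1}\sqrt{e_+e_-}$. We conclude with $z|\mu|^2\le e_+$ and $z|\theta|^2\le E$.
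\end{proof}

\begin{lem}\label{K1}
We have $\cK=X\cK_1$ with $\cK_1:\mathcal H\to\mathcal H$, and
\[
\|\cK_1\theta\|+l\|X^{1/2}\cK_1\theta\|\lesssim l|\theta|\quad(l\ge1),\qquad \|\cK_1\theta\|\lesssim l\,(e_+E)^{1/4}\quad(l\le1).
\]
\end{lem}

\begin{proof}
By \eqref{K}, $\cK\theta=\hC\mu'$ with $\mu'=2(\hC\Pi\hS-\hS\Pi\hC)\nu+2\hS\Pi GT\theta$. The first operator maps $\sin(j+\frac12)x$ to $\frac{(2j+1)z}{r_jr_{j+1}}\cos(j+\frac12)x$, and $\Pi G$ has a symbol of modulus $zk/r_k^2$. By the Cauchy--Schwarz inequality,
\[
\sum q_j|\mu_j'|\lesssim z\jl^{-1/2}|\theta|,\qquad
\sum q_j\mu_j'^2\lesssim\begin{cases}|\theta|^2&(l\ge1),\\ z|\nu|^2+z^2|\theta|^2&(l\le1).\end{cases}
\]
Solve \eqref{rec} for $\nu'$ with $\nu_0'=0$. Then $|q_j\nu'_j|\le2\sum q_i|\mu_i'|$, so $\sum q_j\nu_j'^2\lesssim z^2\jl^{-2}|\theta|^2$. Let $\cK_1\theta$ be the orthogonal projection of $\hC\mu'+\hS\nu'$ on $\mathcal H$. The bounds follow, with the help of Lemma \ref{interp} when $l\le1$.
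\end{proof}

\subsection{Data vanishing on the wall}

\begin{prop}\label{wall}
There is $\omega\in(0,\frac18]$ such that, if $\theta_*\in\mathscr S$ vanishes on $x=\pi$, then
\[
\|e^{t\cL}\theta_*\|_{L^2}\lesssim e^{-\omega t/2}\|\jy^{7/8}\theta_*\|_{H^1}.
\]
\end{prop}

\begin{proof}
\textbf{Step 1}. \emph{Conjugation.} Let $\theta=e^{t\cL}\theta_*$ and $\Theta=\jl^{-\omega}X^\omega\theta$. We have
\[
X^\omega=c_\omega\int_0^\infty\frac X{X+\ve}\,\ve^{\omega-1}d\ve,\qquad c_\omega=\frac{\sin\pi\omega}\pi\le\omega .
\]
Lemma \ref{ids} and the identity $[\cL,\jl^{-\omega}]=\omega z\gamma T\jl^{-\omega}$ give
\begin{equation}\label{conj}
\partial_t\Theta=\cL\Theta-\omega(1-\gamma T)\Theta-c_\omega\mathcal V\Theta,\qquad
\mathcal V=\int_0^\infty\frac X{X+\ve}\,\cK_1\,\varphi_\omega(X/\ve)\frac{d\ve}\ve,
\end{equation}
where $\varphi_\omega(r)=r^{-\omega}/(1+r)$.

Decompose $\Theta$ along the spectral intervals $X\in(2^{-j-1},2^{-j}]$, on which $(e_+E)^{1/4}\le2^{-j/4}\|\cdot\|$. Uniformly for $\omega\le\frac18$ we have $\sum_j2^{-j/4}\varphi_\omega(2^{-j}/\ve)\lesssim\ve^{1/4}$. We apply Lemmas \ref{interp} and \ref{K1}, and use $zh_+\lesssim h_-$ for $l\le1$. The operator under the integral, in the norm $\|\cdot\|_h$, is then bounded by a constant times
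\begin{equation}\label{tails}
\min(\ve^{1/4},\ve^{-3/4})\quad(l\le1),\qquad \min\big((z\ve)^{1/4},(z\ve)^{-1/4}\big)\quad(l\ge1).
\end{equation}
So $\mathcal V$ is bounded, uniformly in $l$ and $\omega$.

\medskip\noindent
\textbf{Step 2}. \emph{High frequencies.} Let $\nu$ now be associated with $\Theta$. We claim that for $l\ge1$ and $M\ge1$,
\begin{equation}\label{Vb}
\|\mathcal V\Theta\|\le CM^{-1/4}\|\Theta\|+C_M\big(l|\nu|+(\omega+l^{-1})\|\Theta\|\big).
\end{equation}
By \eqref{tails} we may restrict the integral to $M^{-1}\le z\ve\le M$. There, replacing $\varphi_\omega$ by $\varphi_0$ costs $C_M\omega\|\Theta\|$, by the same dyadic sum. It remains to bound $l|\tilde\Theta|$, where $\tilde\Theta=\ve(X+\ve)^{-1}\Theta$.

Put $W=\hC^2+\ve$ and $\phi=G\tilde\Theta/W$. Then $\tilde\Theta=\ve\Theta/W+W_x\phi$, and
\[
(W\phi_x)_x-zW\phi=(\ve\Theta/W)_x,\qquad \phi(0)=\phi(\pi)=0 .
\]
Testing with $\phi$ gives $l|W^{1/2}\phi|\le|\ve W^{-3/2}\Theta|$. Pointwise, $W_x^2\le W$ and $\ve/W\le\hS^2+\ve$. Hence
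\[
|\tilde\Theta|\le\big(1+(z\ve)^{-1/2}\big)\big(|\hS\Theta|+\ve|\Theta|\big).
\]
Since $|\hS\Theta|\le|\nu|+|\Theta|/(2l)$ and $|\Theta|\le\|\Theta\|/l$, this proves \eqref{Vb}.

\medskip\noindent
\textbf{Step 3}. \emph{Decay of $\Theta$.} We integrate \eqref{mono} in $l$ for the equation \eqref{conj}. To justify this, first truncate the integral defining $X^\omega$, which makes $\Theta$ smooth. Then remove the truncation using \eqref{tails} and the bound $\cD\lesssim\|\cdot\|_h^2$. The flux vanishes at $l=0$ and $l=\infty$, since $\theta$ is Schwartz and odd in $y$. We obtain
\[
\frac d{dt}\int_0^\infty\|\Theta\|_h^2\,dl\le\int_0^\infty\Big(-\cD(\Theta)-2\omega(1-\gamma)\|\Theta\|_h^2+2\omega\|\mathcal V\Theta\|_h\|\Theta\|_h\Big)dl .
\]
Choose $M$ large, then $L$ large, then $\omega$ small. The integrand is then at most $-\omega\|\Theta\|_h^2$. For $l\ge L$ this follows from \eqref{Vb} and the second part of Proposition \ref{coer}. For $l\le L$ it follows from the first part.

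For odd functions of $y$, interpolation between Hardy's inequality and Plancherel's identity gives $\||\partial_y|^{-7/8}f\|_{L^2}\lesssim\||y|^{7/8}f\|_{L^2}$. Therefore
\begin{equation}\label{dec}
\int_0^\infty\|\Theta(t)\|_h^2\,dl\lesssim e^{-\omega t}\|\jy^{7/8}\theta_*\|_{H^1}^2 .
\end{equation}

\medskip\noindent
\textbf{Step 4}. \emph{Return to $\theta$.} We apply Lemma \ref{interp} to the dyadic pieces of $\theta=\jl^\omega X^{-\omega}\Theta$. For $l\ge1$ this gives $|\theta|\lesssim\|\Theta\|_h$. For $l\le1$, the quantities associated with $\theta$ satisfy
\[
|\nu|+e_+^{1/2}\lesssim l^{7/8}\sum_{j\ge0}\frac{2^{-j(1/4-\omega)}}{(2^{-j}+z)^{1/2}}\,\|\Theta\|_h\lesssim l^{3/8-2\omega}\|\Theta\|_h\le\|\Theta\|_h .
\]
Let $\vartheta=\theta|_{x=0}$. By \eqref{low}, $|\vartheta-\mu_0|\le e_+^{1/2}$. So $|\theta|\lesssim|\vartheta|+\|\Theta\|_h$ for $l\le1$. In the same range, $2(\Pi\theta)(0)=\mu_0+\nu_0+O(z|\theta|)$, and hence
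\[
\partial_t\vartheta+\partial_l(l\vartheta)=\vartheta-2(\Pi\theta)(0)=O(\|\Theta\|_h).
\]
Consequently $\frac d{dt}\int_0^1\vartheta^2dl\le-\frac12\int_0^1\vartheta^2dl+C\int_0^1\|\Theta\|_h^2dl$. We conclude by \eqref{dec}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lin}]
Let $\theta^\flat=e^{-t(A+1)}\theta$. The field $A$ is divergence free, commutes with $\Lambda$, and satisfies $[N,A]=N$ and $|A\log\jy|\le1$. Thus $\|\theta^\flat(t)\|_Y\lesssim e^{-t/8}\|\theta\|_Y$. By Duhamel's formula,
\[
e^{t\cL}\theta=\theta^\flat(t)+\int_0^te^{(t-t')\cL}NG\theta^\flat(t')\,dt' .
\]
The function $NG\theta^\flat$ lies in $\mathscr S$ and vanishes on $x=\pi$. Commuting $\Lambda$ and $(1+c)\partial_x$ with $G$ and $\nabla G$ (see Subsection \ref{tools}) gives $\|\jy^{7/8}NG\theta^\flat\|_{H^1}\lesssim\|\theta^\flat\|_Y$. Proposition \ref{wall} now yields the theorem with $\kappa_0=\omega/2$.
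\end{proof}

\section{Conormal estimates for the nonlinear problem}\label{S5}

We return to the variable $y$, and write $\|\cdot\|_q$ for the $L^q(\T\times\R)$ norm. Constants may depend on $b_0$. In this section $C$ and $C_1$ do not depend on the number $n$ of derivatives, whereas $C_n$ and implicit constants may.

\subsection{Vector fields}\label{tools}
We use
\[
Z_0=\Lambda,\qquad Z_1=s\partial_x,\qquad Z_2=(1+c)\partial_x,\qquad Z_3=e^{-t}\partial_x,\qquad Z_4=e^{-t}\partial_y .
\]
Their brackets are combinations of the $Z_i$ with trigonometric coefficients, and
\begin{equation}\label{brk}
\big([Z_i,\partial_t+A]\big)_{i=0}^4=\big(0,\ \ s^2Z_0,\ \ Z_2+s(1+c)Z_0,\ \ (1+c)Z_3+e^{-t}sZ_0,\ \ (1-c)Z_4\big).
\end{equation}
The $Z_i$ preserve $\mathcal O$. Multiplication by an element of $\mathcal O$ has norm $O(e^{-t/2})$ on $H^1$, because $\int d^{-2}dx\lesssim e^t$.

Let $\mathscr B$ be the algebra generated by $e^{-t}$, $e^{\pm ix}$ and the Fourier multipliers whose symbols satisfy $|D_k^j\partial_l^i\mathsf m|\lesssim\langle k\rangle^{-j}\jl^{-i}$, where $D_k$ is the finite difference. It contains $G$, $\nabla G$ and $\Pi$, and it is stable under commutation with $y$ and with the $Z_i$. Its elements are bounded on $H^1$ and on $\jy^{-r}L^2$. By the Marcinkiewicz theorem they are also bounded on $L^q$ for $1<q<\infty$.

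For a word $I$ let $Z^I$ be the corresponding product, and set $\|f\|_{j,q}=\sum_{|I|\le j}\|Z^If\|_q$. The fields are complete and have bounded divergence, so the usual proofs of the Moser and interpolation inequalities apply. For $|I|+|J|\le k$ and $j\le k$ they give
\begin{gather}
\|Z^If\,Z^Jg\|_2\lesssim\|f\|_\infty\|g\|_{k,2}+\|g\|_\infty\|f\|_{k,2},\label{moser}\\
\|f\|_{j,q}\lesssim\|f\|_q^{1-j/k}\|f\|_{k,q}^{j/k},\qquad
\|\jy^{r(1-j/k)}f\|_{j,2}\lesssim\|\jy^rf\|_2^{1-j/k}\|f\|_{k,2}^{j/k}.\label{LK}
\end{gather}

By symmetry, $v_1$ vanishes at $x=0,\pi$ and $v_2$ vanishes at $y=0$. Thus $V=p_0Z_0+p_1Z_1$ with $p_0=v_2/y$ and $p_1=v_1/s$. We have $p_0=\int_0^1(\partial_yv_2)(x,ry)\,dr$, and similar formulas for $p_1$ near $x=0$ and $x=\pi$. Since $\partial_yv_2=-\partial_xv_1$ and $\partial_x(yv_1)=-\Lambda v_2$, it follows that for $2\le q\le\infty$
\begin{equation}\label{hardy}
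\|p_i\|_{j,q}\lesssim\|\partial_xv_1\|_{j,q},\qquad \|yp_i\|_{j,q}\lesssim\|v\|_{j+1,q}.
\end{equation}
Finally, set
\begin{gather*}
\|f\|_\sharp^2=\|f\|_{H^1}^2+e^t\|f(\pi,\cdot)\|_{L^2}^2,\qquad
\cN_n=\sum_{|I|\le n}\|Z^I\theta\|_{H^1}+\sum_{j\le n}\|\Lambda^j\theta\|_\sharp,\\
\cA=\|(\theta,\nabla\theta,\nabla v)\|_{1,\infty}+e^{t/2}\|\theta_y(\pi,\cdot)\|_{L^\infty}.
\end{gather*}
As $v$ has zero mean in $x$, we also have $\|v\|_\infty\le C\cA$.

\subsection{A symmetrizer and a normal form}

\begin{lem}\label{sym}
On functions even in $x$ there are quadratic forms $\cQ_t\asymp\|\cdot\|_\sharp^2$, uniformly in $t$, for which $T_a$ is self-adjoint with norm at most $\max|a|$. If $(\partial_t+V-\cL_t)f=\Gamma$, then
\[
\tfrac d{dt}\cQ_t(f)\le C(1+\cA)\cQ_t(f)+2\cQ_t(\Gamma,f).
\]
\end{lem}

\begin{proof}
Let
\[
\mathcal Mf=-a_x^{-1}\operatorname{div}\big(\sin^2\xi\,\nabla(f/a_x)\big)=-\operatorname{div}(\varpi\nabla f)+\varpi_0f,\qquad \varpi=\xi_x^{-2},\quad \varpi_0=\frac{(\varpi a_{xx})_x}{a_x}.
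\]
By Lemma \ref{back} and parity, $\varpi\asymp1$, $|\partial_t^i\partial_x^j\varpi|\lesssim d^{-j}$ and $|\partial_t^i\partial_x^j\varpi_0|\lesssim d^{-2-j}$. Hardy's inequality gives $\|f/d\|_2\le C\|f\|_\sharp$. For a large constant $M$, define
\[
\cQ_t(f)=\int f\,(\mathcal M+\Pi)f+M\big(\|f(0,\cdot)\|_{L^2}^2+e^t\|f(\pi,\cdot)\|_{L^2}^2\big)\le C\|f\|_\sharp^2 .
\]

\emph{Coercivity.} The term $\varpi f_y^2$ controls $f_y$, and $\int f\,\Pi f$ controls the mean of $f$ in $x$. So it suffices to argue for fixed $y$. Suppose first that $f=a_x\phi$ vanishes at $0$ and $\pi$. Then
\[
\int_0^\pi(\varpi f_x^2+\varpi_0f^2)=\int_0^\pi\sin^2\xi\,\phi_x^2 .
\]
By Hardy's inequality this controls $\phi$ in $L^2(0,\pi)$ up to a constant. The mean of $f$ controls that constant, because $\int_0^\pi a_x=-2$. As $a_{xx}$ is bounded, $f$ is controlled in $H^1$. In general we subtract the affine interpolant of $f(0)$ and $f(\pi)$, and absorb the errors by taking $M$ large.

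\emph{Symmetry.} The traces cause no difficulty, since $T_af=af$ at $x=0,\pi$. With $\psi=Gf$ one finds $\mathcal M(a_x\psi)=-\varpi a_xf_x+2\cos\xi\,(f-\Pi f)$. Hence $\mathcal MT_a$ is the sum of $-\operatorname{div}(a\varpi\nabla)$, a multiplication operator, and $2\cos\xi\,\Pi$. It follows that
\[
\mathcal MT_a-(\mathcal MT_a)^*=2[a,\Pi].
\]
On the other hand $\Pi a_xG+Ga_x\Pi=\partial_y^2\Delta^{-1}[\Delta,a]\Delta^{-1}=[a,\Pi]$, so that
\[
\Pi T_a-(\Pi T_a)^*=-2[a,\Pi].
\]
The two defects cancel.

\emph{Spectrum.} For fixed $l\ne0$, $T_a$ is a compact perturbation of multiplication by $a$. If $T_af=rf$, then $\phi=Gf/(a-r)$ solves
\begin{equation}\label{ray}
((a-r)\phi_x)_x=l^2(a-r)\phi,\qquad \phi(0)=\phi(\pi)=0 .
\end{equation}
If $r$ is outside the range of $a$, testing with $\phi$ gives $\phi=0$, and so $f=0$. This proves the norm bound.

\emph{Evolution.} Dilation in $y$ shows that $\cQ_t(\Lambda f,g)+\cQ_t(f,\Lambda g)$ is a bounded form for $\|\cdot\|_\sharp$. The commutator $[\Lambda,T_a]=-2a_x\Pi G$ is bounded too. By the symmetry of $T_a$, $|\cQ_t(\Lambda T_af,f)|\le C\|f\|_\sharp^2$. The field $U\partial_x+V$ is bounded and Lipschitz, with first component $O((1+\cA)|s|)$. Its contribution, and that of $\partial_t\cQ_t$, are bounded by integration by parts and the estimates on $\varpi,\varpi_0$. Finally, $\varrho\,\partial_xG$ is bounded for $\|\cdot\|_\sharp$ because $\varrho(t,\pi)=O(e^{-2t})$.
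\end{proof}

Commuting $\Lambda^j$ with $\cL$ produces the term $j[\Lambda,T]\Lambda^j\theta$, whose size grows with $j$. The next lemma allows us to remove it.

\begin{lem}\label{nf}
For every $\ve>0$ there is an operator $\cC$ on functions even in $x$ such that $(\cC f)(\pi,\cdot)=0$ and
\[
\big\|[\Lambda,T]-[T,\cC]\big\|_{H^1\to H^1}\le\ve .
\]
It acts as a finite matrix $\cC(l)$ in the basis $\cos kx$, with entries in $C_c^\infty(\R)$.
\end{lem}

\begin{proof}
At frequency $l$, the operator $\mathcal J=[\Lambda,T]=2s\Pi G$ has norm $O(\min(l^2,|l|^{-1}))$. So $\cC(l)=0$ works for small and for large $|l|$. By continuity and a partition of unity, it suffices to treat one value $l>0$.

The operator $\mathcal J$ is compact, and its range lies in the $T$-invariant space $H_0^1(0,\pi)$. We check that $T$ has no eigenvector in this space. For an eigenvalue $\pm1$, \eqref{alg} gives $g=0$ on $(0,\pi)$, whence $E=0$. For an eigenvalue $r\in(-1,1)$, the function $Gf\in H^2$ vanishes where $c=r$. So \eqref{ray} holds with $a=c$ and $\phi\in H^1$. The flux $(c-r)\phi_x$ is continuous, and must vanish at that point. Testing with $\phi$ on each side gives $\phi=0$.

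We now use the RAGE theorem \cite[Chapter 5]{CFKS}: if $T$ is self-adjoint, and $\mathcal J$ is compact with range in the continuous subspace of $T$, then $\frac1S\int_0^Se^{irT}\mathcal Je^{-irT}dr\to0$ in norm as $S\to\infty$. Since
\[
\mathcal J-e^{irT}\mathcal Je^{-irT}=\Big[T,\,-i\int_0^re^{ir'T}\mathcal Je^{-ir'T}dr'\Big],
\]
averaging in $r$ and taking real parts gives a compact $\cC$ with range in $H_0^1(0,\pi)$ and an arbitrarily small error. We approximate it by a finite matrix whose range vanishes at $\pi$.
\end{proof}

\subsection{Growth of high norms and local well-posedness}

\begin{prop}\label{high}
There is $C_1$ such that, for every $n\ge1$, solutions of \eqref{eq} in $\mathscr S$ satisfy
\[
\cN_n(t)+e^{-nt}\|\jy^n\theta(t)\|_{H^1}\le C_n\|\jy^n\theta(0)\|_{H^{n+1}}\exp\Big(C_1t+C_n\int_0^t\cA\Big).
\]
\end{prop}

\begin{proof}
\textbf{Step 1}. \emph{Perturbative commutators.} For $|I|\le n$ we claim that
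\begin{equation}\label{pert}
\|[Z^I,V]\theta\|_{H^1}+\|[Z^I,\cL_t-\cL]\theta\|_{H^1}\le\mathcal E:=C_n(\cA+e^{-t/2})\cN_n .
\end{equation}
The second term is handled by \eqref{diff}. For the first, $V=p_0Z_0+p_1Z_1$ and \eqref{moser}, \eqref{hardy} give
\[
\|[Z^J,V]f\|_2\lesssim\cA\|f\|_{n,2}+\cN_n\|f\|_{1,\infty},\qquad |J|\le n .
\]
We use this with $f=\theta$ and $f=\nabla\theta$. Write $\partial[Z^I,V]=[\partial Z^I,V]-[\partial,V]Z^I$, and expand $\partial Z^I$ in the operators $Z^J\nabla$ with trigonometric coefficients. The remaining terms are bounded by $\|\nabla v\cdot\nabla\theta\|_{n,2}+\cA\cN_n$, and \eqref{moser} applies again.

\medskip\noindent
\textbf{Step 2}. \emph{Words containing a letter other than $Z_0$.} Write $J\prec I$ if $J$ is shorter than $I$, or has the same length and a smaller sum of indices. Let $\mathcal E_I=C_n\sum_{J\prec I}\|Z^J\theta\|_{H^1}$ and $f_I=Z^I\theta$. Moving the letter in question to the left shows that $C_n(\|f_I\|_2+\|\Lambda f_I\|_2)\le\mathcal E_I$, after enlarging the constant.

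The operator $\cL+A-s\Lambda G$ lies in $\mathscr B$. For $i=1,2,3$ we have $[Z_i,s\Lambda G]\in\Lambda\mathscr B$. For $i=0,4$ this commutator equals, modulo $\mathscr B$, an operator bounded from $L^2$ to $H^1$ applied to $Z_i$. Together with \eqref{brk} and \eqref{pert}, this gives
\[
\|(\partial_t+V-\cL_t+d_I)f_I\|_{H^1}\le\mathcal E_I+\mathcal E
\]
for a trigonometric polynomial $d_I(x)\ge0$. Integration by parts shows that
\[
\langle\cL_tf,f\rangle_{H^1}\le C(\|f\|_{H^1}+\|\Lambda f\|_2)\|f\|_{H^1}.
\]
Thus $\mathsf n_I=\|f_I\|_{H^1}$ satisfies
\begin{equation}\label{tri}
\tfrac d{dt}\mathsf n_I\le C\mathsf n_I+\mathcal E_I+\mathcal E .
\end{equation}

\medskip\noindent
\textbf{Step 3}. \emph{The words $Z^I=\Lambda^j$.} Take $\cC$ from Lemma \ref{nf} with $\ve=1/n$. Put
\[
f_I=\Lambda^j\theta+j\cC\Lambda^{j-1}\theta,\qquad \mathsf n_I=\cQ_t(f_I)^{1/2},\qquad \Gamma=(\partial_t+V-\cL_t)f_I .
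\]
Up to an error of size $\mathcal E_I+\mathcal E$ in $H^1$, $\Gamma$ equals $j([\Lambda,T]-[T,\cC])\Lambda^j\theta$. The norm of this term is at most $\|\Lambda^j\theta\|_{H^1}$.

On $x=\pi$ the operator $\partial_t+V-\cL_t$ reduces to $\partial_t+\dot\lambda/\lambda+(p_0-a)\Lambda-\varrho\,\partial_xG$. Hence
\[
\Gamma(\pi,\cdot)=-[\Lambda^j,p_0](y\theta_y)+O_{L^2}(e^{-2t}\cN_n).
\]
Apply the Moser inequality for $\Lambda$ in $L^2(y^2dy)$ to the pair $\Lambda p_0$, $\theta_y$. With all norms taken on $x=\pi$, the commutator is at most
\[
C_n\sum_{i\le j}\big(\|\Lambda p_0\|_{L^\infty}\|\Lambda^i\theta\|_{L^2}+\|\theta_y\|_{L^\infty}\|\Lambda^iv_2\|_{L^2}\big)\le C_ne^{-t/2}\cA\cN_n .
\]
Lemma \ref{sym} now gives \eqref{tri} for these words as well.

Sum \eqref{tri} with positive weights that decrease fast enough along $\prec$. The sum is equivalent to $\cN_n$, and its growth rate is at most $C+1+C_n(\cA+e^{-t/2})$. This proves the bound on $\cN_n$.

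\medskip\noindent
\textbf{Step 4}. \emph{Weights.} Let $f=y^n\theta$. We use $y^n\Lambda=(\Lambda-n)y^n$, and the fact that the nonlocal terms of $\cL_t$ carry a factor $a_x$ or $\varrho$. This gives
\[
\|(\partial_t+V-\cL_t+nT_a)f\|_\sharp\le C_n\|\jy^{n-1}(\theta,\Lambda\theta)\|_{H^1}+C_n\cA\|\jy^n\theta\|_\sharp .
\]
By \eqref{LK} and Young's inequality, the first term on the right is at most $\|f\|_\sharp+C_n\cN_n$. Since $\max|a|=1+O(e^{-t})$, Lemma \ref{sym} and Gr\"onwall's lemma conclude the proof.
\end{proof}

\begin{prop}\label{lwp}
For data in $\mathscr S$, equation \eqref{eq} has a unique local solution in $\mathscr S$. It can be continued as long as $\cA$ stays bounded. The equation $\partial_t\theta=\cL\theta$ is globally well posed in $\mathscr S$.
\end{prop}

\begin{proof}
Replace $\Lambda$, in \eqref{eq} and in $Z_0$, by $\Lambda_M=M\tanh(y/M)\partial_y$. The result is a transport equation with bounded smooth coefficients and nonlocal terms of order zero. The classical energy method solves it locally in $\mathscr S$.

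Uniformly in $M\ge1$, the $j$-th derivative of $M\tanh(y/M)$ is $O(\jy^{1-j})$. Our multipliers are symbols of order zero in $l$, so their iterated commutators with $\Lambda_M$ are bounded uniformly in $M$. On bounded time intervals the above energy estimates therefore hold uniformly in $M$. The normal form is not needed for this, since the rate may now depend on $n$. On such intervals $\cA\lesssim\cN_4$, which gives a common lifespan. We pass to the limit by compactness.

Lemma \ref{sym}, applied to the difference of two solutions, gives uniqueness. Proposition \ref{high} gives the continuation criterion. The linear equation corresponds to $\xi=x$, $a=c$, $\varrho=1+c$, $\lambda=e^t$ and $V=0$.
\end{proof}

\section{Nonlinear stability}\label{S6}

\subsection{Bootstrap argument}
Let $\kappa_1=\kappa_0/2$ and $\sigma=\kappa_1/8$. We choose $n$ large, then $K$ large, then $\delta$ small. Implicit constants may depend on $b_0$ and $n$, but not on $K$ or $\delta$. Put $\delta_1=K^{1-1/n}\delta$. Suppose that on some interval $[0,t_1]$
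\begin{equation}\label{boot}
\cA(t)+e^{\kappa_1t}\|\theta(t)\|_2\le K\delta .
\end{equation}
We shall prove that the left side is in fact $\lesssim\delta_1$.

\medskip\noindent
\textbf{Step 1}. \emph{Interpolation.} Call $f$ \emph{tame} if $\|f\|_{n-3,2}+\|f\|_{n-3,\infty}\lesssim\delta e^{C_2t}$, with $C_2$ independent of $n$. By Proposition \ref{high} and the Sobolev inequality, applied with the fields $Z_3,Z_4$, the functions $\theta,\psi,v,\nabla\theta,\nabla v$ and their first $Z$-derivatives are tame. So are their pairwise products, and their products with functions all of whose $Z$-derivatives are bounded.

We combine \eqref{LK} with
\[
\|f\|_n\le\|f\|_\infty^{1-2/n}\|f\|_2^{2/n},\qquad \|f\|_\infty\lesssim\|f\|_n^{n/(n+2)}\|f\|_{W^{1,\infty}}^{2/(n+2)}.
\]
For tame $f$ and $0\le r\le1$ we obtain, with $C_3$ independent of $n$,
\begin{equation}\label{up}
\min(\|f\|_n,\|f\|_\infty)\lesssim K\delta e^{-rt}\quad\Longrightarrow\quad\|f\|_{2,n}+\|f\|_{2,\infty}\lesssim\delta_1e^{-(r-C_3/n)t}.
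\end{equation}
By \eqref{boot} and the inequality $\|\theta\|_\infty^2\lesssim\|\theta\|_2\|\theta\|_{W^{1,\infty}}$, we have $\|\theta\|_n\lesssim K\delta e^{-\kappa_1t/2}$. The same bound follows for $\psi$ and $v$. Hence
\begin{equation}\label{d1}
\|(\theta,\psi,v)\|_{2,n}+\|(\theta,\psi,v)\|_{2,\infty}\lesssim\delta_1e^{-\kappa_1t/3}.
\end{equation}

Let $D=\partial_t+U\partial_x-a\Lambda+V$ be the material derivative. Differentiating \eqref{eq} gives
\begin{equation}\label{grad}
(D+1-c)\theta_y=\Gamma_1-v_y\cdot\nabla\theta,\qquad (D+1+c)\theta_x=\Gamma_2-v_x\cdot\nabla\theta .
\end{equation}
We have $\partial_yN\psi=(N+s)\psi_y$ and $\partial_xN\psi=N\psi_x-A\psi$. With \eqref{diff}, this shows that the $\Gamma_i$ are tame and that $\|\Gamma_i\|_\infty\lesssim\|(\theta,\psi,v)\|_{1,\infty}+e^{-t}\cA$. By \eqref{up},
\begin{equation}\label{d2}
\|\Gamma_i\|_n+\|\Gamma_i\|_{1,\infty}\lesssim\delta_1e^{-2\sigma t}.
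\end{equation}

\medskip\noindent
\textbf{Step 2}. \emph{Decay of $\nabla v_1$ and of $\theta_x\theta_y$.} Let $\chi=(1+e^{\sigma t}\hC^2)^{-1}$, a cutoff to a shrinking neighbourhood of the wall. All its $Z$-derivatives are bounded. Since $D\log\hC^2=-2\hS^2+O(\cA+e^{-t})$, we have
\[
(D+\mathsf r)(\chi\theta_y)=\chi(\Gamma_1-v_y\cdot\nabla\theta),\qquad \mathsf r=2\hS^2\chi+\sigma(1-\chi)+O(\cA+e^{-t}).
\]
Here $2\hS^2\chi+\sigma(1-\chi)\ge\sigma/2$, and $|v_y|=|\nabla v_1|$.

In $v_1=-\partial_x\partial_y\Delta^{-1}\theta$ we split $\theta=\chi\theta+(1-\chi)\theta$. Using \eqref{d1}, we get
\[
\|\nabla v_1\|_n\lesssim\|\chi\theta_y\|_n+\|\partial_x((1-\chi)\theta)\|_n\lesssim\|\chi\theta_y\|_n+e^{\sigma t}\|\theta\|_{1,n}\lesssim\|\chi\theta_y\|_n+\delta_1e^{-\sigma t}.
\]
The flow of $D$ preserves area, so
\[
\tfrac d{dt}\|\chi\theta_y\|_n\le\big(-\tfrac\sigma2+C_n(K\delta+e^{-t})\big)\|\chi\theta_y\|_n+C_n\delta_1e^{-\sigma t}.
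\]
For $K\delta$ small, $\|\chi\theta_y\|_n$ and $\|\nabla v_1\|_n$ are therefore $\lesssim\delta_1e^{-\sigma t/3}$. By \eqref{up}, \eqref{hardy} and \eqref{d1},
\begin{equation}\label{d3}
\|\chi\theta_y\|_\infty+\|\nabla v_1\|_{1,\infty}+\|\jy(p_0,p_1)\|_{1,\infty}\lesssim\delta_1e^{-\sigma t/4}.
\end{equation}
Now $\partial_xv_2=\theta_x+\partial_yv_1$. So the only quadratic term in \eqref{grad} without a factor $\nabla v_1$ is $\theta_x\theta_y$, and
\[
|\theta_x\theta_y|\le\cA\,\big(|\chi\theta_y|+e^{\sigma t}|Z_2\theta|\big).
\]
By \eqref{up} and \eqref{d2}, both right sides of \eqref{grad} are $\lesssim\delta_1e^{-\sigma t/5}$ in the norm $\|\cdot\|_{1,\infty}$.

\medskip\noindent
\textbf{Step 3}. \emph{The Lipschitz bound.} Let $\mathbf w$ be the vector formed by $\nabla\theta$ and the $Z_i\nabla\theta$. Apply the $Z_i$ to \eqref{grad}. The diagonal terms in \eqref{brk} and \eqref{grad} are damping terms. The other coefficients in \eqref{brk}, and the functions $Z_ic$, are $O(|s|)$. The commutators with $D-\partial_t-A$ are controlled by Lemma \ref{back} and \eqref{d3}. Thus
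\[
D|\mathbf w|\le C_n\big(|s|+e^{-\sigma t/5}\big)|\mathbf w|+C_n\delta_1e^{-\sigma t/5}.
\]
Along a trajectory, $\dot x=(1+O(\cA+e^{-t}))\sin x$, so $\int|s|\,dt\lesssim1$. We conclude that $\|\nabla\theta\|_{1,\infty}\lesssim\delta_1$. Together with \eqref{d3}, this gives $\|\nabla v\|_{1,\infty}\lesssim\delta_1$.

On $x=\pi$ we have the exact equation
\[
(D+\dot\lambda/\lambda-a+\partial_yv_2)\theta_y=\varrho\,\partial_yv_2 .
\]
The damping coefficient is $2+O(\cA+e^{-t})$, and the source is $O(\delta_1e^{-2t})$. Hence $|\theta_y(\pi,y)|\lesssim\delta_1e^{-t}$. We have proved that $\cA\lesssim\delta_1$.

\medskip\noindent
\textbf{Step 4}. \emph{Decay in $L^2$.} Write $\partial_t\theta=\cL\theta-V\theta+(\cL_t-\cL)\theta$. By \eqref{d3}, \eqref{LK}, \eqref{boot} and Proposition \ref{high},
\[
\|V\theta\|_Y\lesssim\delta_1e^{-\sigma t/4}\|\theta\|_{2,2}\lesssim\delta_1e^{-\kappa_1t}.
\]
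Next, interpolate between $\|\theta\|_2\le K\delta$ and the two bounds of Proposition \ref{high}. With \eqref{diff} this gives, for some $C_4$ independent of $n$,
\[
\|(\cL_t-\cL)\theta\|_Y\lesssim e^{-t}\|\jy^{7/8}\theta\|_{2,2}\lesssim\delta_1e^{-t}e^{(7/8+C_4/n)t}\le\delta_1e^{-\kappa_1t}.
\]
Since $\kappa_1<\kappa_0$, Duhamel's formula and Theorem \ref{lin} give $\|\theta\|_2\lesssim\delta_1e^{-\kappa_1t}$.

\subsection{Proof of Theorem \ref{main}}
We have shown that the left side of \eqref{boot} is at most $C_nK^{1-1/n}\delta$. This is smaller than $K\delta/2$ when $K$ is large. By continuity and Proposition \ref{lwp}, the solution of \eqref{eq} with $\theta(0)=\tin/\lambda(0)$ is global in $t$ and satisfies \eqref{boot}, \eqref{d1} and \eqref{d3}.

By Lemma \ref{back}, the range $0\le t<\infty$ corresponds to $0\le\tau<\tau^*$, with $\lambda\asymp e^t\asymp(\tau^*-\tau)^{-1}$. This yields \eqref{m1} and \eqref{m2} with $\kappa=\sigma/4$. Finally, \eqref{m3} follows from $\partial_xu_1=\lambda(a+\partial_xv_1)$, since $a=\cos x+O(e^{-t})$ and $(\tau^*-\tau)\lambda=1+O(e^{-t})$. \qed

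\end{document}
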